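\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homs}{\underline{Hom}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\colim}{\varinjlim}
\newcommand{\plim}{\varprojlim}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}

\title{Cartier duality via the content of a character}
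\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arinkin and Mundinger that, over any
commutative ring, Cartier duality matches flat Mittag-Leffler affine
commutative group schemes with coflat ind-finite commutative groups. We show
directly that the characters of such a group scheme form a basis, in a
suitable sense, of its coordinate ring. No dual Hopf algebra is constructed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extended abstract}

The characters of a finite abelian group $G$ form a basis of the complex
functions on $G$. This identifies the ring of functions on $G$ with the group
algebra of the character group, and Pontryagin duality for $G$ follows at
once. The same argument works for diagonalizable group schemes. It seems to
stop there: over a field, $\Ga$ has only the trivial character. Cartier's
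duality \cite{Car62} is usually proved differently, by forming the linear dual
of a Hopf algebra.

Arinkin and Mundinger \cite{AM25} carried out this second approach over an
arbitrary ring $R$, for groups $G=\Spec A$ with $A$ a flat Mittag-Leffler
module. The linear dual of $A$ is then a pro-module. Much of their work goes
into giving it a Hopf algebra structure and showing that it comes from an
ind-scheme.

In this note we show that the first approach proves their theorem in full,
once characters may take values in any $R$-algebra $S$. The tool is the
\emph{content} of a tensor in $A\otimes S$, the smallest submodule of $S$ in
which its coefficients can be taken. The content of a character turns out to
be a finite subalgebra of $S$, and these subalgebras present the dual of $G$
as an ind-scheme.

\subsection{Summary of main results}

Fix a commutative ring $R$, and write $G^\vee=\Homs(G,\Gm)$. The result to be
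proved is \cite[Theorem A]{AM25}, together with the involutivity asserted in
\cite[Corollary 3.1.6]{AM25}.

\begin{theoremalpha}[Corollary \ref{cor:duality}]\label{main:duality}
The functor $(-)^\vee$ gives mutually quasi-inverse antiequivalences between
\begin{enumerate}
\item affine commutative group schemes over $R$ whose coordinate ring is a
flat Mittag-Leffler $R$-module, and
\item commutative group ind-schemes over $R$ that are ind-finite and coflat.
\end{enumerate}
\end{theoremalpha}

The terms are recalled in Definitions \ref{def:ml} and \ref{def:coflat}. The
central step is the following form of the statement that characters are a
basis.

\begin{theoremalpha}[Theorem \ref{thm:basis}]\label{main:basis}
Let $G=\Spec A$ be as in \textup{(1)}. Let $(B,g)$ run over the pairs of an
$R$-algebra $B$ and a character $g\in A\otimes B$ with content $B$. Then, for
every $R$-module $M$,
\[
G^\vee=\colim_{(B,g)}\Spec B,\qquad A\otimes M=\colim_{(B,g)}\Hom_R(B,M).
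\]
\end{theoremalpha}

The only earlier proof of Theorem \ref{main:duality} that we know is that of
\cite{AM25}. It has four steps: an antiequivalence between flat modules and
certain pro-modules (\S2.3 there); a symmetric monoidal structure on it
(\S2.4); a theorem that a Mittag-Leffler algebra object in pro-modules is a
limit of ordinary algebras (Theorem 2.5.1); and a computation with the unit of
the duality (Theorem 3.1.5). We keep two standard ingredients of the first
step, the theorems of Lazard and of Eilenberg--Watts. Pro-modules, their
tensor products, and the theorem on algebra objects are not needed, because
each finite algebra in our proof is found inside a ring that is already given.
Ind-finiteness comes from the equation defining a character
(Lemma \ref{lem:algebra}), and coflatness from the action of $G$ on the
translates of one function (Lemma \ref{lem:span}).

For projective $A$, \'Alvarez, Sancho and Sancho \cite{ASS07} proved a duality
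using reflexive functors of modules. They also form the dual algebra first,
and then invoke a structure theorem to write it as a limit of finite algebras.
According to \cite{AM25}, Mathew and Vologodsky independently treated
countably generated projective $A$. We do not discuss the results of
\cite{AM25} on group stacks and Fourier--Mukai transforms.

\subsection{Conventions}

Modules, algebras, $\otimes$ and $\Hom$ are over $R$, and $\Hom$ always means
linear maps. Algebras are unital, and commutative unless we call them
associative. An algebra is \emph{finite} if it is finitely generated as a
module. Schemes and ind-schemes are functors on algebras, and $\Map$ denotes
morphisms of functors. The group $G^\vee(S)$ consists of the homomorphisms
$G_S\to(\Gm)_S$; no topology is involved.

For $x\in A\otimes M$ and a linear map $f\colon M\to N$, we abbreviate
\[
fx=(1\otimes f)(x)\in A\otimes N.
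\]

We use two classical theorems. Every flat module is a directed colimit of
finite free modules (Lazard \cite{Laz69}). Every $R$-linear right exact
endofunctor $T$ of the category of modules that preserves direct sums is
isomorphic to $T(R)\otimes-$ (Eilenberg--Watts \cite{Wat60}).

\subsection*{Acknowledgments}

Several of the ideas used here are borrowed. Drinfeld \cite{Dri06} proposed
flat Mittag-Leffler modules as a setting for infinite-dimensional linear
algebra. Lemma \ref{lem:content} is due to Raynaud and Gruson
\cite[II, \S2.1]{RG71}; see also \cite{SSS16,DET23}. The word ``content''
follows Ohm and Rush \cite{OR72}. Proposition \ref{prop:coflat} and its proof
adapt part of \cite[Proposition 7.12.6]{BD} and \cite[Theorem 2.3.1]{AM25}.
The first paragraph of the proof of Lemma \ref{lem:span} is the usual argument
for local finiteness of comodules; compare \cite[I.2.13]{Jan03} and
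\cite[3.16]{BW03}. Describing formal schemes by grouplike elements is standard
\cite[\S4.8]{Str00}, and a group-algebra point of view on Cartier duality
appears in \cite[\S2]{ASS07}. Our contribution is the direct proof of
Theorem \ref{main:basis} and the resulting route to
Theorem \ref{main:duality}.

\section{Linear algebra}

In this section we define the content of a tensor and say what it means for an
ind-scheme to be a basis of a module.

\subsection{Mittag-Leffler modules}

\begin{definition}[\cite{Stacks}, \S10.88]\label{def:ml}
Write a module $A$ as a directed colimit of finitely presented modules $F_j$.
Then $A$ is \emph{Mittag-Leffler} if, for every module $Q$ and every $j$, the
images of $\Hom(F_k,Q)\to\Hom(F_j,Q)$ stabilize as $k$ grows. The condition
does not depend on the presentation.
\end{definition}

When $A$ is flat, we take the $F_j$ finite free and put $F_j^*=\Hom(F_j,R)$.
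Then only $Q=R$ need be tested, since the image of
$F_k^*\otimes Q\to F_j^*\otimes Q$ is determined by the image of
$F_k^*\to F_j^*$.

\begin{definition}
Let $A$ be flat and $x\in A\otimes M$. A submodule $c(x)\subset M$ is the
\emph{content} of $x$ if, for every linear map $f\colon M\to N$,
\begin{equation}\label{eq:content}
fx=0\quad\Longleftrightarrow\quad f(c(x))=0.
\end{equation}
\end{definition}

By flatness, $fx=0$ means $x\in A\otimes\ker f$. So the content, if it exists,
is the smallest submodule $M'\subset M$ with $x\in A\otimes M'$. It is
finitely generated, because $x\in A\otimes c(x)$ is a finite sum of pure
tensors.

\begin{lemma}[Raynaud--Gruson]\label{lem:content}
A flat module $A$ is Mittag-Leffler if and only if every element of every
$A\otimes M$ has a content.
\end{lemma}

\begin{proof}
We have $A\otimes M=\colim_k\Hom(F_k^*,M)$. Represent $x$ by
$x_j\colon F_j^*\to M$, and for $k\ge j$ put
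$M_k=x_j(\im(F_k^*\to F_j^*))$. These submodules decrease, and $fx=0$ if and
only if $f(M_k)=0$ for some $k$. Hence $x$ has a content exactly when the
$M_k$ stabilize. The Mittag-Leffler condition implies that they do, and it is
itself the case $M=F_j^*$, $x_j=\id$.
\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $A$ be flat Mittag-Leffler, let $x=\sum_k a_k\otimes m_k\in A\otimes M$,
and let $\beta\colon M\times M\to N$ be bilinear. If the tensor
\[
\beta(x,x)=\sum_{k,l}a_k\otimes a_l\otimes\beta(m_k,m_l)\in A\otimes A\otimes N
\]
is zero, then $\beta$ vanishes on $c(x)\times c(x)$.
\end{lemma}

\begin{proof}
Define $f\colon M\to A\otimes N$ by $f(m)=\beta(m,-)x$. Then
$fx=\beta(x,x)=0$. By \eqref{eq:content}, $\beta(m,-)x=0$ for $m\in c(x)$. By
\eqref{eq:content} again, $\beta(m,c(x))=0$.
\end{proof}

\subsection{Ind-schemes as bases}

\begin{definition}[\cite{AM25}, \S2.5]\label{def:coflat}
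An \emph{ind-finite ind-scheme} is a directed colimit $X=\colim_i\Spec B_i$,
where the $B_i$ are finite algebras and the transition maps $B_j\to B_i$ are
surjective. It is \emph{coflat} if the functor on modules
\[
D_X(M)=\colim_i\Hom(B_i,M)
\]
is exact.
\end{definition}

Any two presentations of $X$ factor through each other, so $D_X$ depends only
on $X$. Each $\Hom(B_i,M)$ injects into $D_X(M)$. For an algebra $S$, the set
$X(S)$ is the subset of $D_X(S)$ formed by the algebra homomorphisms.

For a module $A$, let $\underline A$ be the functor $S\mapsto A\otimes S$. A
morphism $X\to\underline A$, which we write $x\mapsto[x]$, amounts to a
compatible family $u_i\in A\otimes B_i$. It sends a point $p\colon B_i\to S$
to $[p]=pu_i$.

\begin{definition}
Such a morphism makes $X$ a \emph{basis} of $A$ if, for every module $M$, the
following map is bijective:
\begin{equation}\label{eq:basis}
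D_X(M)\to A\otimes M,\qquad (f\colon B_i\to M)\mapsto fu_i.
\end{equation}
\end{definition}

For flat $A$, injectivity of \eqref{eq:basis} for all $M$ says precisely that
$c(u_i)=B_i$ for all $i$.

\begin{example}
If $X$ is the constant ind-scheme on a set $\Gamma$, then
$D_X(M)=\bigoplus_\Gamma M$, and we recover the usual notion of a basis
indexed by $\Gamma$.
\end{example}

\begin{proposition}\label{prop:coflat}
An ind-finite ind-scheme $X$ is coflat if and only if it is a basis of some
flat Mittag-Leffler module.
\end{proposition}

\begin{proof}
If $X$ is a basis of a flat module $A$, then $D_X\cong A\otimes-$ is exact.

Conversely, suppose $D_X$ is exact. It preserves direct sums because the $B_i$
are finite. By Eilenberg--Watts, $D_X\cong A\otimes-$ for a module $A$, which
is flat by exactness. Let $u_i\in A\otimes B_i$ correspond to $\id_{B_i}$. By
naturality, the $u_i$ are compatible and the isomorphism is \eqref{eq:basis}.
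Thus every tensor has the form $fu_i$. Its content is $f(B_i)$, since
$hfu_i=0$ if and only if $hf=0$. By Lemma \ref{lem:content}, $A$ is
Mittag-Leffler.
\end{proof}

As with ordinary bases, multilinear maps can be defined and compared on basis
elements. When a linear map is evaluated on $S$-points, we extend scalars to
$S$ without changing notation.

\begin{lemma}\label{lem:extend}
Let $X$ be a basis of $A$. For every module $L$ and $n\ge0$, the map
\[
\Hom(A^{\otimes n},L)\to\Map(X^n,\underline L),\qquad
\phi\mapsto\bigl((x_1,\dots,x_n)\mapsto\phi([x_1]\otimes\dots\otimes[x_n])\bigr)
\]
is bijective.
\end{lemma}

\begin{proof}
The target is $\plim L\otimes B_{i_1}\otimes\dots\otimes B_{i_n}$, and the map
evaluates $\phi$ on the tensors $u_{i_1}\otimes\dots\otimes u_{i_n}$. For
$n=0$, both sides are $L$. For $n=1$, a linear map $A\to L$ is the same as a
natural transformation from $A\otimes-=\colim_i\Hom(B_i,-)$ to $L\otimes-$, so
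the claim is Yoneda's lemma. For $n>1$, the case $n=1$ and induction give
\begin{align*}
\Hom(A^{\otimes n},L)&=\Hom\bigl(A^{\otimes(n-1)},\Hom(A,L)\bigr)\\
&=\plim_{i_1}\Hom\bigl(A^{\otimes(n-1)},L\otimes B_{i_1}\bigr)
=\plim_{i_1,\dots,i_n}L\otimes B_{i_1}\otimes\dots\otimes B_{i_n}.\qedhere
\end{align*}
\end{proof}

\section{Cartier duality}

In this section we prove Theorem \ref{main:basis} and deduce
Theorem \ref{main:duality}.

\subsection{Characters form a basis}

Let $G=\Spec A$ be an affine commutative group scheme with $A$ flat
Mittag-Leffler. Write $\Delta$ and $\epsilon$ for the coproduct and counit.

\begin{definition}
Let $S$ be an associative algebra. A tensor
$g=\sum_k a_k\otimes s_k\in A\otimes S$ is \emph{grouplike} if
\begin{equation}\label{eq:grouplike}
\sum_k\epsilon(a_k)s_k=1,\qquad
\sum_k\Delta(a_k)\otimes s_k=\sum_{k,l}a_k\otimes a_l\otimes s_ks_l.
\end{equation}
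\end{definition}

For commutative $S$, this says that $g$ is a multiplicative function on $G_S$
with value $1$ at the identity. Such a function is invertible, so the
grouplike tensors are exactly the elements of $G^\vee(S)$. Thus $G^\vee$ is a
subfunctor of $\underline A$.

\begin{lemma}\label{lem:algebra}
Let $S$ be an associative algebra, let $g\in A\otimes S$ be grouplike, and put
$B=c(g)$.
\begin{enumerate}
\item $B$ is a finite commutative subalgebra of $S$, and $g\in G^\vee(B)$.
\item If $f\colon B\to S'$ is a linear map to an algebra and $fg$ is
grouplike, then $f$ is an algebra homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\sum_k a_k\otimes s_k$ with $s_k\in B$. The first equation of
\eqref{eq:grouplike} gives $1\in B$, and in (2) it gives $f(1)=1$. Now apply
Lemma \ref{lem:bilinear} to three bilinear maps in turn. In each case
$\beta(g,g)=0$ by the second equation of \eqref{eq:grouplike}.
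\begin{itemize}
\item Take $\beta(s,t)=st\bmod B$. The left side of the equation lies in
$A\otimes A\otimes B$. Hence $B$ is closed under products.
\item Take $\beta(s,t)=st-ts$. The left side is unchanged when the two factors
$A$ are swapped, since $G$ is commutative. Hence $B$ is commutative.
\end{itemize}
Since $A\otimes A$ is flat, the equation already holds in
$A\otimes A\otimes B$, which proves (1).
\begin{itemize}
\item Take $\beta(s,t)=f(st)-f(s)f(t)$ on $B\times B$. As $g$ and $fg$ are
grouplike, both terms of $\beta(g,g)$ equal $\sum_k\Delta(a_k)\otimes f(s_k)$.
Hence $f$ is multiplicative.\qedhere
\end{itemize}
\end{proof}

We next show that every function on $G$ is a coefficient of a character.

\begin{lemma}\label{lem:span}
For each $a\in A$ there are an algebra $B$, a character $g\in G^\vee(B)$ with
content $B$, and a linear map $f\colon B\to R$ such that $fg=a$.
\end{lemma}

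\begin{proof}
Let $V\subset A$ be the content of $\Delta a\in A\otimes A$, so that
$\Delta a\in A\otimes V$. Then $a=(\epsilon\otimes1)\Delta a\in V$. Moreover,
\[
(1\otimes\Delta)\Delta a=(\Delta\otimes1)\Delta a\in A\otimes A\otimes V.
\]
Applying \eqref{eq:content} to the composite
$A\xrightarrow{\Delta}A\otimes A\to A\otimes(A/V)$ gives
$\Delta V\subset A\otimes V$.

Choose generators $v_1,\dots,v_n$ of $V$. Evaluation on them identifies
$E=\End(V)$ with the common kernel of the maps
\[
r\colon V^n\to V,\qquad (w_p)\mapsto\sum_p r_pw_p,
\]
where $r$ runs over all relations $\sum_p r_pv_p=0$. The tensor
$g=(\Delta v_1,\dots,\Delta v_n)\in A\otimes V^n$ satisfies $rg=0$ for every
such $r$. By \eqref{eq:content}, $c(g)\subset E$. So we may write
$g=\sum_k a_k\otimes s_k$ with $s_k\in E$, and then
\[
\Delta v=\sum_k a_k\otimes s_k(v)\qquad\text{for all }v\in V.
\]
The counit and coassociativity axioms become
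\[
\sum_k\epsilon(a_k)s_k(v)=v,\qquad
\sum_k\Delta(a_k)\otimes s_k(v)=\sum_{k,l}a_k\otimes a_l\otimes s_l(s_k(v)).
\]
The inclusion $E\subset V^n\subset A^n$ stays injective after tensoring with
$A\otimes A$. Hence $g$ is grouplike in $A\otimes E^{\mathrm{op}}$, and
Lemma \ref{lem:algebra} makes it a character with values in $B=c(g)$. Put
$f(s)=\epsilon(s(a))$. Then $fg=(1\otimes\epsilon)\Delta a=a$.
\end{proof}

\begin{example}
For $\Ga=\Spec R[t]$, the module $V$ is spanned by the divided derivatives
$\partial^{(k)}a$, and $g=\sum_k t^k\otimes\partial^{(k)}|_V$. The identity
$fg=a$ is Taylor's formula.
\end{example}

\begin{theorem}\label{thm:basis}
The functor $G^\vee$ is an ind-finite ind-scheme, and the inclusion
$G^\vee\subset\underline A$ makes it a basis of $A$. In particular, $G^\vee$
is coflat.
\end{theorem}

\begin{proof}
Let $(B_i,u_i)_{i\in I}$ represent the isomorphism classes of pairs with
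$u_i\in G^\vee(B_i)$ and $c(u_i)=B_i$. The $B_i$ are finite, so $I$ is a set;
it contains the trivial character over $R$. Write $i\le j$ if there is an
algebra homomorphism $p\colon B_j\to B_i$ with $pu_j=u_i$. Such a $p$ is
unique, by \eqref{eq:content} applied to the difference of two of them. It is
surjective, because $u_i\in A\otimes p(B_j)$. Any $i$ and $j$ have an upper
bound, obtained by applying Lemma \ref{lem:algebra}(1) to
$(u_i,u_j)\in A\otimes(B_i\times B_j)$. So $X=\colim_i\Spec B_i$ is an
ind-finite ind-scheme, and the $u_i$ define a morphism
$X\to G^\vee\subset\underline A$.

The map \eqref{eq:basis} is injective because $c(u_i)=B_i$. Its image is a
submodule containing every $a\otimes m$: compose the map $f$ of
Lemma \ref{lem:span} with $R\to M$, $1\mapsto m$. So $X$ is a basis of $A$.

Finally, $X(S)\to G^\vee(S)$ is injective, being a restriction of
\eqref{eq:basis}. It is surjective because a character $g$ comes from the pair
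$(c(g),g)$, by Lemma \ref{lem:algebra}(1).
\end{proof}

\subsection{Group algebras and biduality}

What remains is the familiar argument for diagonalizable groups.

\begin{proposition}\label{prop:group}
Let $H=\colim_i\Spec B_i$ be an ind-finite commutative group that is a basis
of a flat Mittag-Leffler module $A$.
\begin{enumerate}
\item There is a unique commutative and cocommutative Hopf algebra structure
on $A$ such that, for all $S$ and all $h,h'\in H(S)$,
\begin{equation}\label{eq:group}
\begin{gathered}
{}[h][h']=[hh'],\qquad 1=[1],\\
\Delta[h]=[h]\otimes[h],\qquad \epsilon[h]=1,\qquad \iota[h]=[h^{-1}],
\end{gathered}
\end{equation}
where $\iota$ is the antipode.
\item For $G=\Spec A$, the pairing $G\times H\to\Gm$,
$(\phi,h)\mapsto\phi([h])$, induces isomorphisms $G\cong H^\vee$ and
$H\cong G^\vee$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem:extend}, each formula in \eqref{eq:group} defines a
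unique linear map. Each axiom to be checked is an equality of two linear maps
out of some $A^{\otimes n}$. By the same lemma it may be tested on
$[h_1]\otimes\dots\otimes[h_n]$, where it holds because $H(S)$ is a
commutative group.

(2) The pairing is bimultiplicative by \eqref{eq:group}. Fix an algebra $S$. A
function on $H_S^n$ is an element of
$\plim S\otimes B_{i_1}\otimes\dots\otimes B_{i_n}=\Map(H^n,\underline S)$. By
Lemma \ref{lem:extend}, each function on $H_S$ is therefore
$h\mapsto\phi([h])$ for a unique linear map $\phi\colon A\to S$. It is a
character if and only if $\phi(1)=1$ and
$\phi([h][h'])=\phi([h])\phi([h'])$ on $H_S^2$. By the case $n=2$ of the
lemma, this means that $\phi$ is an algebra homomorphism. So
$G(S)\to H^\vee(S)$ is bijective.

The map $H(S)\to G^\vee(S)$ is $h\mapsto[h]$. It is injective, being a
restriction of \eqref{eq:basis}. Any $g\in G^\vee(S)$ equals $fu_i$ for some
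linear map $f\colon B_i\to S$. The tensor $u_i$ has content $B_i$ and is
grouplike by \eqref{eq:group}. By Lemma \ref{lem:algebra}(2), $f$ is an
algebra homomorphism, that is, a point $h\in H(S)$ with $[h]=g$.
\end{proof}

\begin{corollary}\label{cor:duality}
The functor $(-)^\vee$ exchanges the two categories of
Theorem \ref{main:duality}, and on each of them the evaluation map to the
double dual is an isomorphism. Hence it gives mutually quasi-inverse
antiequivalences.
\end{corollary}

\begin{proof}
Let $H$ be a coflat ind-finite commutative group. By
Proposition \ref{prop:coflat}, it is a basis of a flat Mittag-Leffler module
$A$. By Proposition \ref{prop:group}, $H^\vee\cong\Spec A$ and
$H\to H^{\vee\vee}$ is an isomorphism.

Let $G=\Spec A$ be a commutative group scheme with $A$ flat Mittag-Leffler. By
Theorem \ref{thm:basis}, $H=G^\vee$ is ind-finite and coflat, and it is a
basis of $A$ with $[h]=h$. The given Hopf algebra structure on $A$ satisfies
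\eqref{eq:group}, because characters are grouplike and are multiplied
pointwise. So it is the structure of Proposition \ref{prop:group}, the pairing
there is evaluation, and $G\to G^{\vee\vee}$ is an isomorphism.

The evaluation maps are natural, which gives the last assertion.
\end{proof}

\end{document}
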